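\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\maj}{\mathrm{maj}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}[1]{\mathbf{Pr}\!\left[#1\right]}
\newcommand{\pe}[1]{\mathbf{E}\!\left[#1\right]}

\title{Majority representation of directed graphs using an asymptotically optimal number of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list of linear orders represents a digraph $D$ if $(u,v)$ is an arc of $D$ exactly when $u$ precedes $v$ in more than half of the orders. The \emph{majority dimension} of $D$ is the least length of such a list. In social choice theory, it is the number of voters needed to produce a given pattern of pairwise wins and ties.

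Let $m(n)$ be the largest majority dimension of a digraph on $n$ vertices. A counting argument of Stearns (1959) and a construction of Erd\H{o}s and Moser (1964) show that $m(n)=\Theta(n/\ln n)$. Erd\H{o}s and Moser asked whether $m(n)\ln n/n$ tends to a limit.

We show that the limit exists and equals $\frac12\ln 3$. For tournaments, the corresponding limit is $\frac12\ln 2$. The upper bounds come from a randomized polynomial time construction.

The same construction determines asymptotically the majority dimension of almost all digraphs of any fixed positive density.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set. A \emph{profile} on $V$ is a list of linear orders of $V$, with repetitions allowed, and its \emph{size} is the length of the list. One may think of $V$ as a set of candidates and of each order as the ranking of one voter. The profile \emph{represents} the digraph on $V$ in which $(u,v)$ is an arc if and only if more than half of the orders place $u$ before $v$. Tied pairs are non-adjacent. All digraphs in this paper are without loops and have at most one arc between any two vertices.

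McGarvey \cite{McG} showed in 1953 that every digraph $D$ is represented by some profile. The least size of such a profile is called the \emph{majority dimension} of $D$ \cite{Bach}, and we denote it by $\maj(D)$. Let $m(n)$ be its maximum over all digraphs on $n$ vertices, and let $m^*(n)$ be its maximum over all tournaments on $n$ vertices.

McGarvey's construction gives $m(n)\le n(n-1)$. Stearns \cite{Stearns} improved this to $n+2$. By comparing the number of profiles with the number of digraphs, he also obtained the first of the bounds
\begin{equation}\label{eq:lower}
m(n)\ge\Big(\frac{\ln3}{2}-o(1)\Big)\frac{n}{\ln n},\qquad
m^*(n)\ge\Big(\frac{\ln2}{2}-o(1)\Big)\frac{n}{\ln n}.
\end{equation}
The second follows in the same way. Erd\H{o}s and Moser \cite{EM} then proved that $m(n)=O(n/\ln n)$, and asked whether $m(n)\ln n/n$ has a limit. To our knowledge, the asymptotic values of $m(n)$ and $m^*(n)$ have remained unknown since. See Chindelevitch and Harutyunyan \cite{CH} for a recent account and for results on small cases.

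Other aspects of majority representations have received more attention. Alon \cite{Alon} showed that every digraph can be represented so that each arc is supported by a fraction $\frac12+\Omega(1/\sqrt n)$ of the orders. Bachmeier et al.\ \cite{Bach} studied the complexity of voting rules on digraphs of bounded majority dimension. Alon et al.\ \cite{ABKKW} proved that tournaments represented by $2k-1$ orders have dominating sets of size $O(k\log k)$, and Ai and Yi \cite{AY} recently showed that this is tight.

In this paper we show that both bounds in (\ref{eq:lower}) are asymptotically exact. Our construction bears some resemblance to the method by which Chandran, Francis and Sivadasan \cite{CFS} bound the boxicity of a graph. They draw a random order and position each vertex according to where its neighbours fall. Success depends only on the projection of the order onto a small set, and independent repetitions take care of all pairs. We draw many random orders on a small set of \emph{passive} vertices, divided into groups of logarithmic size. An \emph{active} vertex looks for orders whose projections onto a group fit its neighbourhood in that group, and inserts itself there.

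The difficulty is that votes add up, so an order built for some pairs disturbs all the other pairs. Erd\H{o}s and Moser avoid this by using orders two at a time. The two orders cancel except on a disjoint union of directed complete bipartite graphs. There are at most $(2n)^n$ such unions, so any construction of this kind needs asymptotically at least twice the number of orders in (\ref{eq:lower}). We do not pair the orders. Instead, each active vertex visits every group equally often in orders running forwards and in orders running backwards. This cancels the unwanted votes between active and passive vertices. The votes among the active vertices do not cancel. However, a random permutation of the groups makes their sums small enough to be removed by $o(n/\ln n)$ further orders.

Several ingredients are classical. Groups of logarithmic size go back to Lupanov \cite{Lup}. Lemma \ref{lem:fail} is a form of the mutual covering lemma of El Gamal and van der Meulen \cite{EGM}. The square root saving in Lemma \ref{lem:dense} is of the same kind as that in Alon's theorem \cite{Alon}, though we need it for exact margins.

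\subsection{Our Results}

For $0<p\le1$, let $h(p)=-p\ln(p/2)-(1-p)\ln(1-p)$, where $0\ln0=0$. Thus $h(2/3)=\ln 3$ and $h(1)=\ln 2$. We prove the following.

\begin{enumerate}
\item We settle the problem of Erd\H{o}s and Moser by showing that
$$m(n)=(1+o(1))\,\frac{n}{2\log_3 n}.$$

\item For tournaments, we show that
$$m^*(n)=(1+o(1))\,\frac{n}{2\log_2 n}.$$
This remains true if the number of orders is required to be odd.

\item For every fixed $\varepsilon>0$, a representation whose size is at most $1+\varepsilon$ times these bounds can be found in expected polynomial time.

\item For fixed $0<p\le 2/3$, the largest majority dimension of an $n$-vertex digraph of maximum degree at most $pn$ is $(h(p)+o(1))\,n/(2\ln n)$.

\item For fixed $0<p\le1$, the same expression gives the majority dimension of almost all digraphs of density $p$.
\end{enumerate}

\subsection{Definitions and Notations}

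We write $[k]=\{1,\ldots,k\}$. The degree of a vertex is the sum of its in-degree and its out-degree.

\begin{defn}[Margin]
Let $\Pi$ be a profile. An order of $\Pi$ \emph{votes} $+1$ on a pair $(u,v)$ of distinct vertices if it places $u$ before $v$, and $-1$ otherwise. The \emph{margin} $M_\Pi(u,v)$ is the sum of these votes. We put $M_\Pi(u,u)=0$.
\end{defn}

The matrix $M_\Pi$ is skew-symmetric, and its entries are even if $\Pi$ has even size. Deleting vertices from all the orders does not change the remaining margins.

To treat all our results together, we fix an even integer $r\ge2$ and independent non-constant random variables $\xi_1,\ldots,\xi_r$ with values in $\{-1,1\}$. They need not have the same distribution. Let $\xi=\xi_1+\cdots+\xi_r$. Let $P$ be the distribution of the vector $(\xi_1,\ldots,\xi_r)$, and let $e^{-\Lambda}$ be the least probability that $P$ gives to a point of $\{-1,1\}^r$.

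\begin{defn}[Target System]
A \emph{target system} on $V$ assigns a set $W(u,v)\subseteq\ZZ$ to each ordered pair of distinct vertices, such that $W(v,u)=-W(u,v)$ and $\pp{\xi\in W(u,v)}>0$. The \emph{weight} of the pair is
$$\omega(u,v)=-\ln\pp{\xi\in W(u,v)}\in[0,\Lambda].$$
A profile $\Pi$ \emph{meets} the system if $M_\Pi(u,v)\in W(u,v)$ for all $u\ne v$.
\end{defn}

We use three standard inequalities.

\begin{itemize}
\item \emph{Hoeffding's inequality} \cite{Hoe}. If $Z$ is a sum of $k$ independent random variables, each confined to an interval of length $d$, then $\pp{Z-\pe{Z}\ge t}\le e^{-2t^2/(kd^2)}$ for $t>0$. The same holds for the sum of $k$ samples drawn without replacement from a finite population of numbers in an interval of length $d$.

\item \emph{McDiarmid's inequality} \cite{McD}. If $Z$ is a function of independent random variables, and changing the $i$th of them changes $Z$ by at most $d_i$, then $\pp{|Z-\pe{Z}|\ge t}\le2e^{-2t^2/\sum_i d_i^2}$ for $t>0$.

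\item \emph{Han's inequality} \cite{Han}. For a discrete random vector with $r$ coordinates, the average entropy of its restrictions to the $s$-element sets of coordinates is at least $s/r$ times the entropy of the whole vector.
\end{itemize}

\subsection{Majority Representation and Margin Matrices}

For a skew-symmetric integer matrix $A$ indexed by $V$, let the \emph{cost} $c(A)$ be the least even size of a profile $\Pi$ with $M_\Pi=2A$. If $U,U'\subseteq V$ are disjoint, we identify a $U\times U'$ matrix with its skew-symmetric extension, which is zero outside $(U\times U')\cup(U'\times U)$.

Parts (a)--(d) of the next lemma are essentially the constructions of \cite{McG,EM}. Part (e) uses a separation into high and low degrees, as does \cite[Section 4]{CFS}.

\begin{lem}\label{lem:basic}
Let $A$ and $A'$ be skew-symmetric integer matrices indexed by $V$.
\begin{enumerate}[(a)]
\item $c(A+A')\le c(A)+c(A')$.
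\item Let $V_1,\ldots,V_k\subseteq V$ be disjoint. If $A$ vanishes on every pair not contained in a single $V_i$, then $c(A)\le\max_i c(A[V_i])$, where $A[V_i]$ is the restriction of $A$ to $V_i$.
\item If $A$ is a $U\times U'$ matrix with $A(u,v)=a(u)b(v)$, where the $a(u)$ are integers with $|a(u)|\le w$ and $b(v)=\pm1$, then $c(A)\le4w$.
\item $c(A)\le4\max_u\sum_v|A(u,v)|$.
\item If $A$ has at most $k$ non-zero entries, all of absolute value at most $w$, then $c(A)\le8w\sqrt k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), join the two lists.

For (b), add singletons so that the $V_i$ partition $V$. Take an optimal profile on each part. Bring these to the common even size $t=\max_i c(A[V_i])$ by adding pairs of mutually reverse orders. For each $j\in[t]$, concatenate the $j$th orders of the parts, listing the parts by increasing index if $j\le t/2$ and by decreasing index otherwise. The votes between different parts cancel.

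For (c), first let all entries be $1$. Take an order of $U\cup U'$ with $U$ before $U'$, and a second order obtained by reversing each of $U$ and $U'$ internally. Together with (b), this gives cost at most $2$. If $w=1$, the positive entries of the $U\times U'$ matrix form at most two such blocks on disjoint vertex sets, and so do the negative entries. The cost is then at most $4$. In general, $a$ is a sum of $\lfloor w\rfloor$ vectors with entries in $\{-1,0,1\}$.

For (d), form the multigraph with $|A(u,v)|$ edges between $u$ and $v$, and let $\Delta$ be its maximum degree. Greedy colouring splits it into at most $2\Delta$ matchings. Each matching, with the signs given by $A$, has cost at most $2$ by (b).

For (e), at most $\sqrt k$ rows have more than $\sqrt k$ non-zero entries. By (c) with $|U'|=1$, the entries at each of these vertices can be split off at cost $4w$. By (d), what remains has cost at most $4w\sqrt k$.
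\end{proof}

\section{The randomized construction}

The following procedure deals with the pairs between a set $Y$ of active vertices and a disjoint set $X$ of passive vertices. It has positive integer parameters $\ell$, $G$ and $L$. Put $T=G+L$.

\bigskip
\noindent\textbf{RAND}

Input: A target system, the sets $Y$ and $X$, and a partition of $X$ into \emph{groups} $X_1,\ldots,X_G$ of size $\ell$. We add empty groups $X_{G+1},\ldots,X_T$.

Output: Orders $\pi_{j,i}$ of $X\cup Y$, for $j\in[r]$ and $i\in[T]$.

\noindent\textbf{begin}
\begin{description}
\item[\normalfont step1.] For each $x\in X$, choose independently a uniformly random permutation $\tau_x$ of $[r]$. Given these, choose independent signs $z_{j,i}(x)$ for $j\in[r]$, $i\in[T]$ and $x\in X$, where $z_{j,i}(x)$ is distributed as $\xi_{\tau_x(j)}$.

\item[\normalfont step2.] For each $y\in Y$, and for $g=1,\ldots,T$ in turn, define a tuple $(i_1(y,g),\ldots,i_r(y,g))$ as follows. Call $(i_1,\ldots,i_r)\in[T]^r$ \emph{available} if $i_j\ne i_j(y,g')$ for all $j$ and all $g'<g$. Take the lexicographically first available tuple such that
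\begin{equation}\label{eq:good}
\sum_{j=1}^r z_{j,i_j}(x)\in W(y,x)\qquad\text{for all }x\in X_g.
\end{equation}
If there is none, take the first available tuple and say that $(y,g)$ \emph{fails}.

\item[\normalfont step3.] Choose independent uniform \emph{keys} $\kappa_1,\ldots,\kappa_T\in[0,1]$. Equal keys, which have probability zero, are compared by index. For each $(j,i)$, choose also an independent uniformly random order $\sigma_{j,i}$ of $Y$.

\item[\normalfont step4.] Build $\pi_{j,i}$ from $T$ blocks. Block $g$ consists of the vertices $x\in X_g$ with $z_{j,i}(x)=-1$, then the vertices $y\in Y$ with $i_j(y,g)=i$, and then the vertices $x\in X_g$ with $z_{j,i}(x)=1$. The middle part is ordered by $\sigma_{j,i}$, and the other two parts arbitrarily. List the blocks by increasing key if $j$ is odd, and by decreasing key if $j$ is even.
\end{description}
\noindent\textbf{end.}

\bigskip
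For fixed $y$ and $j$, the map $g\mapsto i_j(y,g)$ is a permutation of $[T]$. Hence $y$ lies in exactly one block of each order. Also, among $\pi_{j,1},\ldots,\pi_{j,T}$, it lies in block $g$ exactly once.

\begin{lem}\label{lem:margin}
Let $\Pi$ be the output of \textbf{RAND}.
\begin{enumerate}[(a)]
\item If $y\in Y$ and $x\in X_g$, then $M_\Pi(y,x)=\sum_{j=1}^r z_{j,i_j(y,g)}(x)$. In particular $|M_\Pi(y,x)|\le r$, and $M_\Pi(y,x)\in W(y,x)$ unless $(y,g)$ fails.
\item If $x,x'\in X$ lie in different groups, then $M_\Pi(x,x')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g'\ne g$. For each $j$, exactly one of the orders $\pi_{j,i}$ has $y$ in block $g'$. In these $r$ orders, the relative position of the blocks $g'$ and $g$ alternates with the parity of $j$. Since $r$ is even, their votes on $(y,x)$ cancel. The remaining orders are $\pi_{j,i_j(y,g)}$ for $j\in[r]$. By step4, the $j$th of them votes $z_{j,i_j(y,g)}(x)$ on $(y,x)$. This proves (a).

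Part (b) holds because exactly half of the orders list the blocks in each direction.
\end{proof}

\begin{lem}\label{lem:noise}
Consider at most $R$ independent runs of \textbf{RAND} with the same active set $Y$ and the same $T$. For distinct $y,y'\in Y$, let $Z$ be the sum of the margins of $(y,y')$ in these runs. Then, for $w>0$,
$$\pp{|Z|\ge w}\le2\exp\Big(-\frac{w^2}{10r^2RT}\Big).$$
\end{lem}

\begin{proof}
Condition on step1 of all the runs. This determines the blocks containing $y$ and $y'$ in every order. If these blocks differ, the vote on $(y,y')$ is decided by their two keys. Otherwise it is decided by $\sigma_{j,i}$. In both cases the vote has mean zero, so $Z$ has conditional mean zero.

In one run, at most $2r$ orders have $y$ or $y'$ in block $g$. Changing $\kappa_g$ therefore changes $Z$ by at most $4r$. Changing one $\sigma_{j,i}$ changes $Z$ by at most $2$. The squares of these bounds sum to at most $RT(16r^2+4r)\le20r^2RT$, and McDiarmid's inequality applies.
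\end{proof}

We next show that failures are rare, provided that the number of available tuples is somewhat larger than the reciprocal of the probability of (\ref{eq:good}). The permutations $\tau_x$ serve to spread this requirement evenly over the $r$ coordinates of a tuple.

\begin{lem}\label{lem:fail}
Let $\alpha,\eta>0$ and suppose that $L\ge e^{(\alpha/r+2\eta)\ell}$. Let $y\in Y$ and $g\le G$ satisfy $\sum_{x\in X_g}\omega(y,x)\le\alpha\ell$. Then
$$\pp{(y,g)\text{ fails}}\le2^{r+1}\Big(e^{-\eta^2\ell/(2\Lambda^2)}+e^{-\eta\ell}\Big).$$
\end{lem}

\begin{proof}
Condition on the choices made in step1 for $X_1,\ldots,X_{g-1}$. They determine the available tuples, and they are independent of the choices made for $X_g$. For each $j$, at least $L$ indices are still unused. Keep $L$ of them and rename them $1,\ldots,L$. It is enough to find a tuple in $[L]^r$ that satisfies (\ref{eq:good}).

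Given $\tau=(\tau_x)_{x\in X_g}$, each tuple yields a random array $z=(z_j(x))_{j\in[r],\,x\in X_g}$, where $z_j(x)=z_{j,i_j}(x)$. The entries of this array are independent, and its distribution $\mu$ is the same for all tuples. Let $E$ be the set of arrays satisfying (\ref{eq:good}), and let $\nu=\mu(\,\cdot\mid E)$. For a non-empty $S\subseteq[r]$, let $z_S$ consist of the rows of $z$ indexed by $S$. For $z\in E$, put
$$f_S(z)=\frac{\mu(E\mid z_S)}{\mu(E)}.$$
Let $E'$ be the set of those $z\in E$ for which
\begin{equation}\label{eq:typical}
f_S(z)\le e^{(\alpha|S|/r+\eta)\ell}\qquad\text{for all non-empty }S\subseteq[r].
\end{equation}
Note that $\mu$, $\nu$ and $E'$ depend on $\tau$.

We first show that $\nu(E')\ge1/2$ for most $\tau$. Let $Q^x$ be the distribution $P$ conditioned on $\xi\in W(y,x)$. Choose vectors $\zeta^x$ with distributions $Q^x$, independently of each other and of $\tau$, and put $z_j(x)=\zeta^x_{\tau_x(j)}$. Given $\tau$, this array has distribution $\nu$. Writing $P_J$ and $Q^x_J$ for the marginals on $J\subseteq[r]$, we have
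\begin{equation}\label{eq:sum}
\ln f_S(z)=\sum_{x\in X_g}\ln\frac{Q^x_{J_x}(\zeta^x_{J_x})}{P_{J_x}(\zeta^x_{J_x})},\qquad\text{where }J_x=\tau_x(S).
\end{equation}
With both $\tau$ and the $\zeta^x$ random, the terms of this sum are independent. The ratio in the term for $x$ is the conditional probability of $\xi\in W(y,x)$ given that the coordinates in $J_x$ equal $\zeta^x_{J_x}$, divided by the unconditional probability. Both probabilities lie in $[e^{-\Lambda},1]$, so the term lies in $[-\Lambda,\Lambda]$.

Let $H$ denote entropy with natural logarithms, and let $b_j=\pe{-\ln\pp{\xi_j=\zeta^x_j\mid\zeta^x}}$, where $\xi_j$ is taken independent of $\zeta^x$. Since $P$ is a product distribution, the term for $x$ has conditional mean $\sum_{j\in J}b_j-H(Q^x_J)$ given $J_x=J$. The set $J_x$ is a uniformly random subset of $[r]$ of size $|S|$. By Han's inequality, the mean of the term is therefore at most
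$$\frac{|S|}{r}\Big(\sum_{j=1}^r b_j-H(Q^x)\Big)=\frac{|S|}{r}\,\pe{\ln\frac{Q^x(\zeta^x)}{P(\zeta^x)}}=\frac{|S|}{r}\,\omega(y,x).$$
Thus (\ref{eq:sum}) has mean at most $\alpha\ell|S|/r$. By Hoeffding's inequality and a union bound over $S$, the average of $\nu(E\setminus E')$ over $\tau$ is at most $2^re^{-\eta^2\ell/(2\Lambda^2)}$. Markov's inequality gives
\begin{equation}\label{eq:tau}
\pp{\nu(E')<1/2}\le2^{r+1}e^{-\eta^2\ell/(2\Lambda^2)}.
\end{equation}

Now fix $\tau$ with $\nu(E')\ge1/2$, so that $\mu(E)\le2\mu(E')$. Let $Z$ count the tuples in $[L]^r$ whose array lies in $E'$. Then $\pe{Z}=L^r\mu(E')$. Two tuples that differ in every coordinate have independent arrays. If they agree exactly on a non-empty set $S$, their arrays share the rows in $S$ and are otherwise independent. By (\ref{eq:typical}), both arrays then lie in $E'$ with probability at most
$$\mu(E')\max_{z\in E'}\mu(E\mid z_S)\le2\mu(E')^2e^{(\alpha|S|/r+\eta)\ell}.$$
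There are at most $L^{2r-|S|}$ such ordered pairs of tuples. By Chebyshev's inequality,
$$\pp{Z=0\mid\tau}\le\sum_{S\ne\emptyset}2e^{\eta\ell}\Big(\frac{e^{\alpha\ell/r}}{L}\Big)^{|S|}\le2^{r+1}e^{-\eta\ell}.$$
Adding (\ref{eq:tau}) completes the proof.
\end{proof}

\section{Correcting the margins}

In our application, Lemma \ref{lem:noise} leaves errors of order $\sqrt n$ between active vertices. Lemma \ref{lem:basic} is too weak to remove these. The next lemma does so, by expanding the rows of the error matrix in Hadamard bases of decreasing size.

\begin{lem}\label{lem:dense}
Let $A$ be a skew-symmetric integer matrix on $q\ge2$ vertices, with entries of absolute value at most $w$, where $w\ge1$. Then
$$c(A)=O\big((w\sqrt q+q)\ln^3q\big),$$
with an absolute implied constant.
\end{lem}

\begin{proof}
Add zero rows and columns to get $2s$ vertices, where $s=2^k<q$. Label the vertices by the binary strings of length $k+1$. Classify the pairs by the first position in which their labels differ. This writes $A$ as a sum of $k+1$ matrices, each of which is a $U\times U'$ matrix with $|U|=|U'|=s$. Put $\lambda=2\ln(4s^2)$.

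\smallskip
\noindent\emph{Claim.} Let $d\le s$ be a power of two. Let $B$ be an integer $U\times U'$ matrix with entries of absolute value at most $w'$, where $w'>0$. Then $B=B'+B''$ for integer $U\times U'$ matrices $B'$ and $B''$ such that
$$c(B')\le4s\big(w'\sqrt{\lambda/d}+1\big)\qquad\text{and}\qquad\max_{u,v}|B''(u,v)|\le\sqrt{\lambda d}.$$
If $d=1$, we can take $B''=0$.
\smallskip

To prove the claim, cut $B$ into $d\times d$ submatrices and consider one of them. Take a $d\times d$ Hadamard matrix and multiply its columns by independent uniform signs. Its rows $b_1,\ldots,b_d$ are still orthogonal $\pm1$ vectors. Hence, on the submatrix,
$$B(u,v)=\sum_{i=1}^d a_i(u)b_i(v),\qquad\text{where }a_i(u)=\frac1d\sum_vB(u,v)b_i(v).$$
By Hoeffding's inequality, $|a_i(u)|>w'\sqrt{\lambda/d}$ has probability at most $2e^{-\lambda/2}=1/(2s^2)$. With probability at least $1/2$, this happens for none of the $d^2$ coefficients. Fix such a choice of signs.

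Round each $a_i(u)$ independently up or down to an integer $a'_i(u)$ of mean $a_i(u)$. On the submatrix, put $B'(u,v)=\sum_ia'_i(u)b_i(v)$. Each entry of $B-B'$ is a sum of $d$ independent variables of mean zero and absolute value at most $1$. Its absolute value exceeds $\sqrt{\lambda d}$ with probability at most $2e^{-\lambda/2}$. Again, with probability at least $1/2$ this happens for no entry, and we fix such a rounding. If $d=1$, the coefficients are already integers, so there is no error.

By Lemma \ref{lem:basic}(a) and (c), each submatrix of $B'$ has cost at most $4d(w'\sqrt{\lambda/d}+1)$. The $(s/d)^2$ submatrices split into $s/d$ cyclic diagonals, and the submatrices on one diagonal involve disjoint vertex sets. The claim now follows from Lemma \ref{lem:basic}(a) and (b).

Apply the claim to one of our $k+1$ matrices with $d=s$. Then apply it to the successive remainders with $d=s/2,s/4,\ldots,1$. The first application costs at most $4w\sqrt{\lambda s}+4s$. In each of the other $k$ applications we may take $w'=\sqrt{2\lambda d}$, so it costs at most $4s(\sqrt2\lambda+1)$. The last remainder is zero. Therefore
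$$c(A)\le(k+1)\Big(4w\sqrt{\lambda s}+4s+4ks(\sqrt2\lambda+1)\Big).$$
Since $s<q$, and both $k+1$ and $\lambda$ are $O(\ln q)$, the lemma follows.
\end{proof}

\section{The upper bound}

We now apply \textbf{RAND} to many pairs of sets in parallel, arranged so that almost all vertices are active in every order. For statements about running time, we assume that each $\xi_j$ can be sampled in unit time.

\begin{thm}\label{thm:main}
Fix $\xi_1,\ldots,\xi_r$ and constants $\beta,\varepsilon>0$, and let $n$ be sufficiently large. Suppose that a target system on $n$ vertices satisfies
$$\sum_{v\ne u}\omega(u,v)\le\beta n\qquad\text{for every vertex }u.$$
Then it is met by a profile of even size at most $(\beta+\varepsilon)\,n/(2\ln n)$. Such a profile can be found in expected polynomial time.
\end{thm}

\begin{proof}
Implied constants may depend on $P$, $\beta$ and $\varepsilon$. Put $\eta=\varepsilon/(8r)$ and
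$$\ell=\Big\lfloor\frac{r\ln n}{\beta+4r\eta}\Big\rfloor,\quad
K=\lceil\ln^{10}n\rceil,\quad
G=\Big\lfloor\frac{n}{2K^2\ell}\Big\rfloor+1,\quad
L=\Big\lceil\frac{G}{\ln n}\Big\rceil,\quad T=G+L.$$
Let $N=2K^2G\ell$. Then $N>n$ and $N=(1+o(1))n$. Add $N-n$ new vertices, and give every pair containing a new vertex the target $\ZZ$, which has weight zero. The new vertices are deleted at the end.

\medskip
\noindent\emph{The schedule.} Take a uniformly random permutation of the $N$ vertices and cut it into $2K$ equal \emph{teams} $Y_a$, $a\in\ZZ_{2K}$. Cut each team into $K$ equal \emph{segments} $X_{a,b}$, $b\in\ZZ_K$, and each segment into $G$ groups of size $\ell$. A \emph{task} is a pair
$$(Y_{a+d},\,X_{a,b}),\qquad a\in\ZZ_{2K},\quad b\in\ZZ_K,\quad 1\le d\le K-1.$$
Run \textbf{RAND} independently for every task, with the team as active set and the segment as passive set.

Call a pair of vertices \emph{inner} if it is contained in one of the $K$ disjoint sets $Y_a\cup Y_{a+K}$, and \emph{outer} otherwise. An outer pair is contained in the vertex set of exactly one task, in which one of its vertices is active and the other is passive. If an inner pair is contained in a task, its vertices are both active or both passive there.

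Divide the tasks into $K^2$ \emph{rounds} according to the residues of $a$ and $b-d$ modulo $K$. (On the level of teams, this is the usual decomposition of a complete graph into star forests and a perfect matching.) In one round, the passive sets are distinct segments of two teams $Y_a$ and $Y_{a+K}$, and each of the other teams is active once. Hence the tasks of a round have disjoint vertex sets.

Let $M$ be the sum of the margin matrices of all the runs, each extended by zeros. Each run has the even size $rT$. Lemma \ref{lem:basic}(a) and (b) give
\begin{equation}\label{eq:maincost}
c(M/2)\le K^2rT=(1+o(1))\frac{rn}{2\ell}=\Big(\beta+\frac\varepsilon2+o(1)\Big)\frac{n}{2\ln n}.
\end{equation}

\medskip
\noindent\emph{The failures.} Fix a task, a position in its team and one of its non-empty groups $X_g$. Given the vertex $y$ in that position, $X_g$ is a uniformly random $\ell$-subset of the other $N-1\ge n$ vertices. So $\sum_{x\in X_g}\omega(y,x)$ has mean at most $\beta\ell$. By Hoeffding's inequality, it exceeds $(\beta+\eta)\ell$ with probability at most $e^{-2\eta^2\ell/\Lambda^2}$.

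Put $\alpha=\beta+\eta$. Since $L=n^{1-o(1)}$ and $\ell=\Theta(\ln n)$, for large $n$ we have
$$e^{(\alpha/r+2\eta)\ell}\le e^{(\beta/r+3\eta)\ell}\le ne^{-\eta\ell}\le L.$$
Thus Lemma \ref{lem:fail} applies whenever the sum of weights is at most $\alpha\ell$. It follows that $(y,g)$ fails with probability at most $n^{-2\delta}$, for some constant $\delta>0$.

Call an outer pair \emph{bad} if it consists of $y$ and a vertex of $X_g$ for a failing $(y,g)$ in its task. The expected number of bad pairs is at most $N^2n^{-2\delta}$. By Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:bad}
\text{there are at most }n^{2-\delta}\text{ bad pairs.}
\end{equation}

\medskip
\noindent\emph{The inner pairs.} On inner pairs, write $M=M_{\rm act}+M_{\rm pas}$. The first term collects the runs in which both vertices are active, and the second those in which both are passive. Both terms have even entries.

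A team is active in fewer than $K^2$ runs. Conditionally on the partition into teams, segments and groups, apply Lemma \ref{lem:noise} with $R=K^2$ and $w=6rK\sqrt{T\ln n}$. For each pair in a team, it gives $|M_{\rm act}(u,v)|\le w$ except with probability at most $2n^{-3}$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:act}
|M_{\rm act}(u,v)|\le6rK\sqrt{T\ln n}=O(\sqrt n)\qquad\text{for all inner pairs.}
\end{equation}
Fix an outcome in which (\ref{eq:bad}) and (\ref{eq:act}) both hold.

\medskip
\noindent\emph{The correction.} Every target contains a possible value of $\xi$. We can therefore choose a skew-symmetric matrix $M_0$ with even entries such that $M_0(u,v)\in W(u,v)$ and $|M_0(u,v)|\le r$ for all $u\ne v$. Define three skew-symmetric integer matrices, each of which is zero where it is not specified.

\begin{enumerate}
\item On bad pairs, $A_1=(M_0-M)/2$. By Lemma \ref{lem:margin}(a), its entries have absolute value at most $r$. By (\ref{eq:bad}) and Lemma \ref{lem:basic}(e), $c(A_1)=O(n^{1-\delta/2})$.

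\item On inner pairs, $A_2=-M_{\rm pas}/2$. By Lemma \ref{lem:margin}(b), each row has fewer than $\ell$ non-zero entries. A segment is passive in fewer than $K$ runs, so these entries have absolute value at most $KrT$. By Lemma \ref{lem:basic}(d), $c(A_2)\le4\ell KrT=O(n/K)$.

\item On inner pairs, $A_3=(M_0-M_{\rm act})/2$. This matrix is supported inside $K$ disjoint sets of size $N/K$. By (\ref{eq:act}), Lemma \ref{lem:dense} and Lemma \ref{lem:basic}(b),
$$c(A_3)=O\Big(\big(\sqrt n\sqrt{n/K}+n/K\big)\ln^3n\Big)=O\Big(\frac{n}{\ln^2n}\Big).$$
\end{enumerate}

The matrix $M'=M+2(A_1+A_2+A_3)$ equals $M_0$ on inner pairs and on bad pairs. On every other pair it equals $M$, which lies in the target by Lemma \ref{lem:margin}(a). So any profile with margin matrix $M'$ meets the system. The three corrections cost $o(n/\ln n)$ in total. By (\ref{eq:maincost}), $c(M'/2)\le(\beta+\varepsilon)n/(2\ln n)$ for large $n$.

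\medskip
\noindent\emph{The running time.} Step2 of \textbf{RAND} examines at most $T^r$ tuples for each $(y,g)$, and $r$ is fixed. In step3, only the random permutation defined by the keys has to be generated. We repeat the construction until (\ref{eq:bad}) and (\ref{eq:act}) hold, and both are easy to check. The constructions in Lemma \ref{lem:basic} are explicit. Each random choice in Lemma \ref{lem:dense} can be checked and succeeds with probability at least $1/2$. The expected time is therefore polynomial.
\end{proof}

For a digraph $D$, let $W_D(u,v)$ be the set of positive integers if $(u,v)$ is an arc, the set of negative integers if $(v,u)$ is an arc, and $\{0\}$ otherwise. A profile meets $W_D$ if and only if it represents $D$.

\begin{cor}\label{cor:digraph}
Every digraph $D$ on $n$ vertices satisfies $\maj(D)\le(\ln3+o(1))\,n/(2\ln n)$.
\end{cor}

\begin{proof}
Take $r=6$. Let $\xi_1,\ldots,\xi_4$ be uniform signs, and let $\pp{\xi_5=1}=\pp{\xi_6=-1}=a$, where $a=\frac12(1+1/\sqrt3)$. Since $a(1-a)=\frac16$, the sum $\xi_5+\xi_6$ takes the values $-2,0,2$ with probabilities $\frac16,\frac23,\frac16$. Hence $\xi$ is symmetric about zero, and
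$$\pp{\xi=0}=\frac23\cdot\frac38+2\cdot\frac16\cdot\frac14=\frac13.$$
So $\xi$ is positive, negative or zero with probability $1/3$ each, and every pair has weight $\ln3$ in $W_D$. Apply Theorem \ref{thm:main} with $\beta=\ln3$ and arbitrarily small $\varepsilon$.
\end{proof}

\begin{cor}\label{cor:tournament}
Every tournament on $n$ vertices is represented by a profile of size at most $(\ln2+o(1))\,n/(2\ln n)$. The parity of the size may be prescribed.
\end{cor}

\begin{proof}
Let $\varepsilon>0$, and let all the $\xi_j$ be uniform signs. Then $\pp{\xi>0}=\pp{\xi<0}=\frac12\big(1-2^{-r}\binom{r}{r/2}\big)$, which tends to $1/2$ as $r$ grows. Fix an even $r$ for which this probability is at least $e^{-\varepsilon}/2$. For a tournament $D$, every pair then has weight at most $\ln2+\varepsilon$ in $W_D$. For large $n$, Theorem \ref{thm:main} gives a representation of even size at most $(\ln2+2\varepsilon)n/(2\ln n)$. All its margins are even and non-zero, so adding one arbitrary order gives a representation of odd size.
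\end{proof}

\subsection{Tightness}\label{sec:tight}

We recall the argument of Stearns \cite{Stearns}. For $n\ge2$, the number of digraphs on $[n]$ with majority dimension at most $t$ is at most
\begin{equation}\label{eq:count}
\sum_{0\le i\le t}(n!)^i\le2n^{nt}.
\end{equation}
There are $3^{\binom n2}$ digraphs and $2^{\binom n2}$ tournaments on $[n]$, which proves (\ref{eq:lower}). Combining this with Corollaries \ref{cor:digraph} and \ref{cor:tournament}, we obtain our main result.

\begin{thm}\label{thm:EM}
$$\lim_{n\to\infty}\frac{m(n)\ln n}{n}=\frac{\ln3}{2}\qquad\text{and}\qquad\lim_{n\to\infty}\frac{m^*(n)\ln n}{n}=\frac{\ln2}{2}.$$
\end{thm}

\section{In terms of maximum degree}

When ties are frequent, a different choice of $\xi$ gives a better bound.

\begin{lem}\label{lem:law}
For every $0<p<1$, we can choose an even $r$ and non-constant $\xi_1,\ldots,\xi_r$ such that $\pp{\xi>0}=\pp{\xi<0}=p/2$.
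\end{lem}

\begin{proof}
Choose an even $r$ with $2^{-r}\binom{r}{r/2}<1-p$. Let $\pp{\xi_j=1}$ be $a$ for odd $j$ and $1-a$ for even $j$. Then $\xi$ is symmetric about zero. The probability that $\xi=0$ is continuous in $a$. It equals $1$ at $a=0$ and is less than $1-p$ at $a=1/2$. So it equals $1-p$ for some $0<a<1/2$.
\end{proof}

With this choice, a vertex $u$ of degree $d$ in a digraph $D$ on $n$ vertices has, in $W_D$,
\begin{equation}\label{eq:row}
\sum_{v\ne u}\omega(u,v)=d\ln\frac2p+(n-1-d)\ln\frac1{1-p}.
\end{equation}

\begin{thm}\label{thm:degree}
Fix $0<p\le2/3$. The maximum of $\maj(D)$ over the digraphs $D$ on $n$ vertices with maximum degree at most $pn$ is $(h(p)+o(1))\,n/(2\ln n)$.
\end{thm}

\begin{proof}
Since $p\le2/3$, the right side of (\ref{eq:row}) is non-decreasing in $d$. For $d\le pn$ it is therefore at most $h(p)n$, and Theorem \ref{thm:main} gives the upper bound.

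For the lower bound, fix $0<p'<p$. A random digraph of density $p'$ has maximum degree at most $pn$ with probability $1-o(1)$. Apply Theorem \ref{thm:random} below to it, and let $p'$ tend to $p$.
\end{proof}

\subsection{Majority Dimension of Random Digraphs}

In the model $\mathcal D(n,p)$ of random digraphs of density $p$, the pairs of vertices of $[n]$ are treated independently. A pair receives each of its two possible arcs with probability $p/2$, and no arc with probability $1-p$. Thus $\mathcal D(n,2/3)$ is a uniformly random digraph, and $\mathcal D(n,1)$ is a uniformly random tournament.

\begin{thm}\label{thm:random}
Fix $0<p\le1$ and $\varepsilon>0$, and let $D$ be drawn from $\mathcal D(n,p)$. Then, with probability $1-o(1)$,
$$(h(p)-\varepsilon)\frac{n}{2\ln n}\le\maj(D)\le(h(p)+\varepsilon)\frac{n}{2\ln n}.$$
\end{thm}

\begin{proof}
For $p=1$, the upper bound is Corollary \ref{cor:tournament}. For $p<1$, choose $\xi$ by Lemma \ref{lem:law}. By Hoeffding's inequality, with probability $1-o(1)$ all degrees are $pn+O(n^{2/3})$. The sums (\ref{eq:row}) are then at most $(h(p)+\varepsilon/2)n$ for large $n$, and Theorem \ref{thm:main} gives the upper bound.

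For the lower bound, let $\rho(D)$ be the probability that the model assigns to $D$. Then $-\ln\rho(D)$ is a sum of $\binom n2$ independent bounded random variables, each of mean $h(p)$. With probability $1-o(1)$, we therefore have $\rho(D)\le e^{-(h(p)-\varepsilon/2)\binom n2}$. Let $t=(h(p)-\varepsilon)n/(2\ln n)$. By (\ref{eq:count}),
$$\pp{\maj(D)\le t}\le o(1)+2n^{nt}e^{-(h(p)-\varepsilon/2)\binom n2}=o(1)+2e^{-\varepsilon n^2/4+O(n)},$$
which tends to zero.
\end{proof}

\end{document}
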